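\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\RR}{\mathbb{R}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Equiangular lines with a fixed angle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

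\begin{document}

\begin{abstract}
  Jiang, Tidor, Yao, Zhang, and Zhao found the largest size of a family of equiangular lines with a prescribed angle in high dimensions. We give a short and self-contained proof of their theorem, valid for every angle.

  The main new step is an approximate Harnack inequality for eigenvectors of graphs. It takes the place of the vertex deletion, closed walk counting, and interlacing that were previously used to bound eigenvalue multiplicity. The other step, the passage to a graph of bounded degree, comes from directing the lines so that the sum of their unit vectors is as long as possible.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Lines through the origin of $\RR^d$ are \emph{equiangular} when every two of them meet at one and the same angle. There can be at most $\binom{d+1}{2}$ such lines, by an argument of Gerzon (see \cite{LS73}), and a construction of de Caen~\cite{dC00} shows that the quadratic order is correct. Prescribing the angle changes the answer considerably.

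For $0<\alpha<1$, write $N_\alpha(d)$ for the largest size of an equiangular family in $\RR^d$ whose angle is $\arccos\alpha$. The study of this function goes back to Lemmens and Seidel~\cite{LS73}, who settled the case $\alpha=1/3$. Neumaier~\cite{Neu89} treated $\alpha=1/5$ in high dimensions. For general fixed $\alpha$, Bukh~\cite{Bukh16} showed that $N_\alpha(d)$ grows linearly, and Balla, Dr\"axler, Keevash, and Sudakov~\cite{BDKS18} obtained the bound $2d-2$ for large $d$. Jiang and Polyanskii~\cite{JP20} then predicted that the growth rate is governed by the following parameter, and confirmed this for a range of angles.

\begin{definition}[Spectral radius order]
  The \emph{spectral radius} $\lambda_1(G)$ of a graph $G$ is the largest eigenvalue of its adjacency matrix $A_G$. For $\lambda>0$, the \emph{spectral radius order} $k(\lambda)$ is the least number of vertices of a graph $G$ with $\lambda_1(G)=\lambda$, or $\infty$ if there is none.
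\end{definition}

The prediction was proved, in a sharper form, by Jiang, Tidor, Yao, Zhang, and Zhao.

\begin{theorem}[{Main theorem, \cite[Theorem 1.2]{JTYZZ}}] \label{thm:main}
  Given $\alpha\in(0,1)$, put $\lambda=(1-\alpha)/(2\alpha)$ and $k=k(\lambda)$.
  \begin{enumerate}[(a)]
    \item If $k<\infty$, then $N_\alpha(d)=\floor{k(d-1)/(k-1)}$ once $d$ exceeds some $d_0(\alpha)$.
    \item If $k=\infty$, then $N_\alpha(d)=d+o(d)$ as $d\to\infty$.
  \end{enumerate}
\end{theorem}

Their proof rests on two results: a reduction to graphs of bounded degree, and a sublinear bound on an eigenvalue multiplicity in such graphs. Both have since been revisited. Balla~\cite{Bal21} removed Ramsey's theorem from the first, and Balla and Buci\'c~\cite{BB24} refined the second. Ge and Liu~\cite{GL25} found an approach through nodal domains for $\alpha>1/(1+3\sqrt2)$. For general angles, however, every proof of the multiplicity bound that we know of \cite{BB24, FHSZ24, JTYZZ, Zhao24} follows the original scheme of deleting vertices and counting closed walks.

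In this paper we prove \cref{thm:main} by giving shorter arguments for both results. Apart from elementary linear algebra, only the Perron--Frobenius theorem is assumed.

\begin{remark}
  The simplification costs nothing quantitatively. In (a) we obtain $d_0(\alpha)\le 2^{\alpha^{-Ck}}$ for an absolute constant $C$, which matches Balla's improvement~\cite{Bal21} of the original threshold. In (b) we recover the error term $O_\alpha(d/\log\log d)$ of \cite{JTYZZ}. See \cref{sec:remarks}.
\end{remark}

\section{Proof ideas} \label{sec:ideas}

We describe the three parts of the argument, indicating in each what is borrowed and what is new.

\smallskip

\emph{From lines to graphs.} Represent the lines by unit vectors $v_1,\dots,v_N$. The \emph{associated graph} has vertices $1,\dots,N$, with $i$ and $j$ adjacent when $\ang{v_i,v_j}=-\alpha$. The excess of $N$ over $d$ is controlled by the multiplicity of $\lambda$ as an eigenvalue of this graph. The encoding by graphs is classical~\cite{LS66}, and our deduction of \cref{thm:main} from the two theorems below follows \cite{JTYZZ}.

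\smallskip

\emph{Switching.} Each $v_i$ is determined only up to sign. It was shown in \cite{BDKS18, JTYZZ}, by means of Ramsey's theorem and forbidden induced subgraphs, that some choice of signs gives a graph of bounded degree. We show that a natural extremal choice works.

\begin{theorem} \label{thm:switch}
  Given $N$ equiangular lines with angle $\arccos\alpha$, choose unit vectors $v_1,\dots,v_N$ along them so as to maximize $\norm{v_1+\dots+v_N}$. Then every degree in the associated graph is at most $\alpha^{-4}$.
\end{theorem}

The closest earlier result is the degree bound $O(\alpha^{-4})$ of Balla~\cite{Bal21}. He chooses the signs from a top eigenvector of the Gram matrix, and derives inequalities for that eigenvector by projecting onto the span of the matrices $v_iv_i^\intercal$. We owe to his work the idea of bounding degrees with these matrices, which also underlie Gerzon's bound. With our choice of signs it suffices to compute the norm of one explicit combination of them. No projection or eigenvector estimate is needed, nor any assumption that $N$ is large.

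\smallskip

\emph{Eigenvalue multiplicity.} The next statement is a variant of the second eigenvalue bound of \cite{JTYZZ}, phrased so that it applies directly to the associated graph, connected or not.

\begin{theorem} \label{thm:mult}
  For all positive integers $\Delta$ and $r$ there is a constant $K=K(\Delta,r)$ with the following property. Let $G$ be an $n$-vertex graph with all degrees at most $\Delta$, and let $0<\lambda<\lambda_1(G)$. Suppose that some vector $p$ with positive entries satisfies
  \begin{equation} \label{eq:hyp}
    x^\intercal A_G x\le\lambda\, x^\intercal x \qquad\text{for all } x\perp p.
  \end{equation}
  Then $\dim\ker(\lambda I-A_G)\le 2n/r+K$.
\end{theorem}

The method of \cite{JTYZZ} is to delete a \emph{net}, that is, a small set of vertices that comes close to every vertex. One shows that this lowers the spectral radii of balls, compares those radii with a high moment of the spectrum of the remaining graph by counting closed walks, and returns to $G$ by interlacing.

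We keep the net and the balls, but work with one eigenvector at a time and leave the graph intact. A nonnegative solution of $A_Gf=\lambda f$ obeys the Harnack inequality $f(v)\le\lambda f(w)$ along every edge $vw$. Our key observation (Lemma~\ref{lem:harnack}) is that, if large balls have spectral radius at most $\lambda$, then the absolute value of \emph{every} unit solution obeys this inequality up to a small error. A unit solution that vanishes on a net is therefore small at every vertex, and a subspace all of whose unit vectors have small entries has small dimension. If instead some ball has spectral radius above $\lambda$, then the multiplicity is bounded outright, as noticed by Balla and Buci\'c~\cite[Lemma 2.3]{BB24}.

The proof of the Harnack inequality combines two familiar devices: passing from $f$ to $\abs f$, as in the proof of the Perron--Frobenius theorem, and cutting off along a sphere that carries little mass. Bounding the dimension of a space of solutions by imposing linear conditions around the points of a net is also a known strategy, used under volume growth hypotheses in \cite{CM97, K10, LM08}.

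\section{Proof of the main theorem} \label{sec:main}

We use the Perron--Frobenius theorem in the following form. The operator norm of $A_G$ equals $\lambda_1(G)$, which is at most the maximum degree. If $G$ is connected, then $\lambda_1(G)$ is a simple eigenvalue with a positive eigenvector.

Let $\alpha,\lambda,k$ be as in \cref{thm:main}, and note that $k\ge2$. For a graph $G$ put $L=\lambda I-A_G$. Let $\mathbf 1$ be the all-ones vector and $J=\mathbf 1\mathbf 1^\intercal$. The matrix $2\alpha(L+\frac12J)$ has entry $1$ on the diagonal, $-\alpha$ at edges, and $\alpha$ elsewhere. Since the Gram matrices of vectors in $\RR^d$ are exactly the positive semidefinite matrices of rank at most $d$, we have the standard dictionary.

\begin{lemma} \label{lem:gram}
  A graph $G$ is associated to some equiangular family in $\RR^d$ with angle $\arccos\alpha$ exactly when $L+\frac12J$ is positive semidefinite of rank at most $d$. \qed
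\end{lemma}

The lower bounds come from the known construction (see \cite{JP20, JTYZZ}).

\begin{proposition} \label{prop:lower}
  For $d\ge2$ we have $N_\alpha(d)\ge d$, and also $N_\alpha(d)\ge\floor{k(d-1)/(k-1)}$ when $k<\infty$.
\end{proposition}

\begin{proof}
  For the first bound, apply Lemma~\ref{lem:gram} to the edgeless graph on $d$ vertices. For the second, let $q=\floor{(d-1)/(k-1)}$. Take $q$ disjoint copies of a $k$-vertex graph with spectral radius $\lambda$, and add isolated vertices until there are $d-1+q=\floor{k(d-1)/(k-1)}$ vertices in all. Then $L$ is positive semidefinite with nullity at least $q$, so $L+\frac12J$ is positive semidefinite with rank at most $d$.
\end{proof}

The upper bounds use \cref{thm:switch,thm:mult}, whose proofs occupy the next two sections.

\begin{proof}[Proof of \cref{thm:main}]
  Take $N$ equiangular lines in $\RR^d$ with angle $\arccos\alpha$. By \cref{thm:switch} they have an associated graph $G$ with degrees at most $\Delta=\floor{\alpha^{-4}}$. Let $m=\dim\ker L$. We compare $\lambda_1(G)$ with $\lambda$, using Lemma~\ref{lem:gram} in each case.

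  If $\lambda_1(G)<\lambda$, then $L+\frac12J$ is positive definite, so $N\le d$.

  If $\lambda_1(G)=\lambda$, then $k<\infty$. By Perron--Frobenius, $\ker L$ has a basis of nonnegative vectors, one for each component of spectral radius $\lambda$. Such a component has at least $k$ vertices, so $m\le N/k$. As $L$ and $J$ are positive semidefinite, $\ker(L+\frac12J)=\ker L\cap\mathbf 1^\perp$. This space has dimension $m-1$, because the basis vectors are not orthogonal to $\mathbf 1$. Hence $N-d\le m-1\le N/k-1$, which rearranges to $N\le k(d-1)/(k-1)$.

  If $\lambda_1(G)>\lambda$, then \cref{thm:mult} applies with $p=\mathbf 1$, since $x^\intercal Lx=x^\intercal(L+\frac12J)x\ge0$ for $x\perp\mathbf 1$. Moreover $N-m=\rank L\le d+1$, since $J$ has rank one. Therefore
  \begin{equation} \label{eq:final}
    (1-2/r)N\le d+1+K(\Delta,r) \qquad\text{for every positive integer } r,
  \end{equation}
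  and so $N\le d+o(d)$.

  When $k=\infty$, only the first and third cases occur, and $N\le d+o(d)$. When $k<\infty$, all three cases give $N\le k(d-1)/(k-1)$ for large $d$. Proposition~\ref{prop:lower} supplies the matching lower bounds.
\end{proof}

\section{Bounding the multiplicity} \label{sec:mult}

Write $A=A_G$, and regard vectors as functions on the vertices, with the Euclidean norm. Let $B_t(w)$ be the set of vertices at distance at most $t$ from $w$, and let $G[U]$ be the subgraph induced by $U$. If $Af=\lambda f$ with $\lambda>0$, then the triangle inequality shows that $g=\abs f$ satisfies
\begin{equation} \label{eq:sub}
  Ag\ge\lambda g\ge 0 \qquad\text{at every vertex.}
\end{equation}

\begin{lemma}[Approximate Harnack inequality] \label{lem:harnack}
  Let $f$ be a unit vector with $Af=\lambda f$, where $\lambda>0$. Suppose that $\lambda_1(G[B_t(w)])\le\lambda$ for a vertex $w$ and a positive integer $t$. Then every neighbor $v$ of $w$ satisfies
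  \[
    f(v)^2\le\lambda^2\bigl(f(w)^2+1/t\bigr).
  \]
\end{lemma}

\begin{proof}
  Put $g=\abs f$ and $B_i=B_i(w)$. Since $\norm g=1$, there is an $i\in\{1,\dots,t\}$ for which the sum of $g^2$ over $B_i\setminus B_{i-1}$ is at most $1/t$. Apply the adjacency matrix of $G[B_t]$, which has norm at most $\lambda$, to the vector that equals $g$ on $B_i$ and zero elsewhere. The result agrees with $Ag$ on $B_{i-1}$, so
  \[
    \sum_{u\in B_{i-1}}(Ag)(u)^2\le\lambda^2\sum_{u\in B_i}g(u)^2\le\lambda^2\sum_{u\in B_{i-1}}g(u)^2+\frac{\lambda^2}{t}.
  \]
  By \eqref{eq:sub}, each difference $(Ag)(u)^2-\lambda^2g(u)^2$ is nonnegative. Hence the one at $u=w$ is at most $\lambda^2/t$. The lemma follows because $g(v)\le(Ag)(w)$.
\end{proof}

The second lemma deals with subgraphs whose spectral radius is too large for the first. It is a form of the test vector argument in \cite[Section 3]{JTYZZ} and \cite[Lemmas 2.2 and 2.3]{BB24}.

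\begin{lemma} \label{lem:unique}
  Let $G$, $\lambda$, and $p$ be as in \cref{thm:mult}, and suppose that $\lambda_1(G[U])>\lambda$. If $Af=\lambda f$ and $f$ vanishes on $U$ and on all neighbors of $U$, then $f=0$.
\end{lemma}

\begin{proof}
  Let $Q(x)=x^\intercal(A-\lambda I)x$, and pick $x$ supported on $U$ with $Q(x)>0$. By \eqref{eq:sub}, the vector $g=\abs f$ has $Q(g)\ge0$. The supports of $x$ and $g$ are disjoint and no edge joins them, so $Q(x-cg)=Q(x)+c^2Q(g)>0$ for every real $c$. If $f\ne0$, then $\ang{p,g}>0$, so some $c$ makes $x-cg$ orthogonal to $p$. This contradicts \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of \cref{thm:mult}]
  Let $E=\ker(\lambda I-A)$, and set
  \begin{equation} \label{eq:K}
    t=r^2\Delta^{2r},\qquad K=(\Delta+1)^{t+1}.
  \end{equation}
  If $\lambda_1(G[B_t(w)])>\lambda$ for some $w$, then restriction to $B_{t+1}(w)$ is injective on $E$ by Lemma~\ref{lem:unique}, and $\dim E\le\abs{B_{t+1}(w)}\le K$. So we may assume that Lemma~\ref{lem:harnack} applies at every vertex.

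  Let $U$ be the vertex set of a component with spectral radius $\lambda_1(G)>\lambda$. Every $f\in E$ is supported on $U$. Indeed, changing $f$ to zero on $U$ gives another element of $E$, which vanishes by Lemma~\ref{lem:unique}.

  Fix $z\in U$, and sort the vertices of $U$ into $r$ classes, possibly empty, by their distance from $z$ modulo $r$. Let $S$ consist of $z$ and a smallest class, so that $\abs S\le n/r+1$. A shortest path from any vertex of $U$ to $z$ meets $S$ within $r$ steps.

  Let $E_0$ be the space of all $f\in E$ that vanish on $S$. For a unit vector $f\in E_0$ and a vertex $v\in U$, apply Lemma~\ref{lem:harnack} along a path of length at most $r$ from $S$ to $v$. As $\lambda\le\Delta$, we get
  \[
    f(v)^2\le\frac{\lambda^2+\lambda^4+\dots+\lambda^{2r}}{t}\le\frac{r\Delta^{2r}}{t}=\frac1r.
  \]
  The same bound holds outside $U$, where $f$ is zero. Now let $P$ be the orthogonal projection onto $E_0$. If its column at $v$ is nonzero, then normalizing that column gives a unit vector $f\in E_0$ with $f(v)^2=P_{vv}$. Thus $P_{vv}\le1/r$ for all $v$, and
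  \[
    \dim E\le\abs S+\dim E_0=\abs S+\tr P\le 2n/r+1. \qedhere
  \]
\end{proof}

\section{Switching to the longest sum} \label{sec:switch}

The last ingredient is the degree bound. Given a vertex of degree $D$, we exhibit a matrix of Frobenius norm at most $\sqrt D$ that stretches a unit vector to length at least $\alpha^2D$.

\begin{proof}[Proof of \cref{thm:switch}]
  Let $s=v_1+\dots+v_N$. By symmetry it is enough to bound the degree $D$ of vertex $1$. Maximality of $\norm s$ has three consequences:
  \begin{equation} \label{eq:max}
    \ang{v_i,s}\ge1 \ \text{ for all } i,\qquad D\le N/2,\qquad \norm s\ge\alpha N.
  \end{equation}
  The first is a restatement of $\norm{s-2v_i}^2\le\norm s^2$. The second follows from the first, as $\ang{v_1,s}=1+\alpha(N-1-2D)$. For the third, choose the signs so that all inner products with $v_1$ are positive. The resulting sum has inner product at least $\alpha N$ with $v_1$, and it is no longer than $s$.

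  Define
  \[
    T=\sum_{i=1}^N c_i\,v_iv_i^\intercal,\qquad\text{where}\quad
    c_i=\begin{cases} D/N-1 & \text{if } \ang{v_i,v_1}=-\alpha,\\ D/N & \text{otherwise.}\end{cases}
  \]
  Then $\sum_i c_i=0$ and $\sum_i c_i^2=D(1-D/N)\le D$, so
  \[
    \norm{Tv_1}^2\le\tr T^2=\sum_{i,j}c_ic_j\ang{v_i,v_j}^2=\alpha^2\Bigl(\sum_i c_i\Bigr)^2+(1-\alpha^2)\sum_i c_i^2\le D.
  \]
  On the other hand, $D\le N/2$ gives $c_i\ang{v_i,v_1}\ge\alpha D/N$ for every $i$. By \eqref{eq:max},
  \[
    \ang{Tv_1,s}=\sum_i c_i\ang{v_i,v_1}\ang{v_i,s}\ge\frac{\alpha D}{N}\sum_i\ang{v_i,s}=\frac{\alpha D}{N}\norm s^2\ge\alpha^2D\norm s.
  \]
  Hence $\alpha^2D\le\norm{Tv_1}\le\sqrt D$, and so $D\le\alpha^{-4}$.
\end{proof}

\begin{remark}
  Maximizing $\norm s$ is the same as minimizing the number of edges of the associated graph. That such a minimizer has degrees below $N/2$ is folklore; see \cite[Proposition 1]{JJK16}.
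\end{remark}

\section{Further remarks} \label{sec:remarks}

The bounds announced in the introduction can be read off from \eqref{eq:final} and \eqref{eq:K}. Suppose that $k<\infty$, and take $r=4k$. Then \eqref{eq:final} implies $N\le k(d-1)/(k-1)$ as soon as $d\ge2k(K+2)$. Here $\Delta\le\alpha^{-4}$, and $\alpha\le1/3$ because a graph with an edge has spectral radius at least $1$. So this threshold is at most $2^{\alpha^{-Ck}}$ for an absolute constant $C$. If $k=\infty$, take $r=\floor{c\log\log d}$ with $c=c(\alpha)>0$ small. Then $t\le\sqrt{\log d}$ for large $d$, so $K=d^{o(1)}$ and $N\le d+O_\alpha(d/\log\log d)$.

The same choice of $r$ recovers the second eigenvalue bound of \cite{JTYZZ}. (That paper also treats the $j$-th eigenvalue for each fixed $j$. This extension plays no role in \cref{thm:main}, and we do not pursue it.)

\begin{corollary}[\cite{JTYZZ}] \label{cor:second}
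  In a connected $n$-vertex graph with degrees at most $\Delta$, the second largest eigenvalue $\lambda_2$ has multiplicity $O_\Delta(n/\log\log n)$.
\end{corollary}

\begin{proof}
  For large $n$ the graph has two disjoint edges with no edge between them. The form $x^\intercal A_Gx$ is positive definite on the span of their two indicator vectors, so $\lambda_2>0$. Apply \cref{thm:mult} with $\lambda=\lambda_2$, with $p$ a positive eigenvector for $\lambda_1(G)$, and with $r=\floor{c\log\log n}$ for a small $c=c(\Delta)>0$.
\end{proof}

Our argument does not improve the known bounds. Smaller values of $d_0(\alpha)$ are available for special angles, notably when $1/\alpha$ is an odd integer~\cite{BB24} and in the range covered by \cite{GL25}. There also remains a wide gap between Corollary~\ref{cor:second} and the graphs of Haiman, Schildkraut, Zhang, and Zhao~\cite{HSZZ22}, whose second eigenvalue has multiplicity $\Omega(\sqrt{n/\log n})$.

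\end{document}
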